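\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Endpoint restriction and a sharp Dini condition]{Endpoint Fourier restriction and a sharp Dini condition for unrectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ satisfy a Fourier restriction estimate on $\R^d$ at the endpoint $q=\frac sdp'$, where $0<s<d$. We prove that $r^{-s}\mu(B(x,r))$, raised to the power $\frac{2d}{k(d-s)}$, is integrable near $0$ against $dr/r$ at almost every point where the decomposability bundle of $\mu$ has dimension at least $k$. The case $k=1$ strengthens the unrectifiability theorem of Del Nin and Merlo. For $k<s<d$ and all large $q$ this power cannot be replaced by any essentially larger function, while near $q=2$ there is a further logarithmic gain.
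\end{abstract}

\maketitle

\section{Introduction}
Given a Radon measure $\mu$ on $\R^d$ and exponents $1<p<\infty$, $1\le q<\infty$, we write $R_\mu(p\to q)$ for the estimate
\[
\|\hat f\|_{L^q(\mu)}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d).
\]
For a measure of dimension $s$, the largest $q$ compatible with scaling is the \emph{endpoint} $q=\frac sdp'$. When $s=d$ the endpoint estimate makes $\mu$ absolutely continuous. When $s<d$, Del Nin and Merlo \cite[Theorem 1.1]{DM} proved that it forces $\mu$ to be carried by a $1$-purely unrectifiable set, provided that the upper $s$-density of $\mu$ is positive and finite almost everywhere. Their proof is by blowup and gives no information where the density vanishes. We determine how much density is really needed. Put
\[
\theta_\mu(x,r):=\frac{\mu(B(x,r))}{r^s},\qquad \kappa_k:=\frac{2d}{k(d-s)},
\]
and let $V(\mu,x)$ be the decomposability bundle of Alberti and Marchese \cite{AM}, which collects the directions in which $\mu$ can be decomposed along Lipschitz curves.

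\begin{theorem}[Dini condition for endpoint estimates]\label{thm:main}
Let $0<s<d$ and assume $R_\mu(p\to q)$ with $q=\frac sdp'$. Then, for $k=1,\dots,d$,
\begin{equation}\label{eq:dini}
\int_0^1\theta_\mu(x,r)^{\kappa_k}\,\frac{dr}{r}<\infty\qquad\text{for $\mu$-a.e.\ $x$ with $\dim V(\mu,x)\ge k$.}
\end{equation}
In particular, if $\int_0^1\theta_\mu(x,r)^{\frac{2d}{d-s}}\frac{dr}r=\infty$ for $\mu$-a.e.\ $x$, then $\mu$ is carried by a $1$-purely unrectifiable set.
\end{theorem}

Since $\theta_\mu(x,t)\ge2^{-s}\theta_\mu(x,r)$ for $r\le t\le 2r$, the integral diverges at every point of positive upper density. So Theorem \ref{thm:main} contains the result of \cite{DM}. It also applies to measures of zero density, for example when $\mu(B(x,r))\ge c(x)r^s|\log r|^{-\frac{d-s}{2d}}$ for small $r$. The integrand in \eqref{eq:dini} cannot be enlarged by any unbounded factor.

\begin{theorem}[Sharpness]\label{thm:sharp}
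Let $k\ge1$ be an integer and $k<s<d$. There is $q_0=q_0(d,k,s)$ with the following property. Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\limsup_{t\to0}\Psi(t)/t^{\kappa_k}=\infty$. Then there is a compactly supported probability measure $\mu$ such that $R_\mu(p\to q)$ holds whenever $q=\frac sdp'>q_0$, and for $\mu$-a.e.\ $x$
\[
\dim V(\mu,x)\ge k,\qquad \int_0^1\Psi(\theta_\mu(x,r))\,\frac{dr}r=\infty .
\]
\end{theorem}

Some lower bound on $q$ is necessary here, because near $q=2$ an arithmetic obstruction appears in addition to the geometric one.

\begin{theorem}[Logarithmic gain near $q=2$]\label{thm:log}
In the setting of Theorem \ref{thm:main}, assume that
\begin{equation}\label{eq:twopoint}
\|1+e^{2\pi it}\|_{L^{p'}(0,1)}>2^{1-1/q},
\end{equation}
which is true for $q$ in a neighbourhood of $2$. Then there is $c=c(d,p,q)>0$ such that \eqref{eq:dini} holds with $|\log r|^c\theta_\mu(x,r)$ in place of $\theta_\mu(x,r)$. Consequently \eqref{eq:dini} holds with any exponent larger than $\kappa_k/(1+c\kappa_k)$.
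\end{theorem}

We do not determine the best exponent for a fixed $q\le q_0$, and we do not prove sharpness in the borderline dimension $s=k$.

Theorem \ref{thm:main} uses restriction only through the bound $\mu(K)\le C|K|^{s/d}$ for ellipsoids $K$. This is Oberlin's condition \cite{Ob}; see Gressman \cite{Gr} for its meaning on submanifolds and Fraser \cite{Fr} for recent applications to fractal measures. The idea of confronting restriction with the decomposability bundle comes from \cite{DM}. In place of tangent measures we use a differentiation theorem along long thin plates (Proposition \ref{prop:plates}). It holds for every finite measure, and its errors are square summable, like the $\beta$-numbers of Jones \cite{Jo}.

Concerning examples, Chen and Seeger \cite{CS} obtained the endpoint estimate with $q=2$ when $d/s$ is an integer, and \L aba and Wang \cite{LW} came arbitrarily close to it for every $s$. Our measures are also built by repeated random choices, but they must in addition be superpositions of rectifiable graphs. For recent sufficient conditions for restriction to general measures we refer to \cite{CFO}.

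\section{Proofs}

\subsection{Notation}
We put $\alpha:=s/d$, so that $k(1-\alpha)=2/\kappa_k$. Unless otherwise stated, $C$, $c$ and the constants in $\lesssim$ depend only on $d,k,s$. We write $|E|$ for Lebesgue measure and $\#E$ for cardinality. A number is \emph{dyadic} if it is an integer power of $2$. Ellipsoids are open. We fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A set is $1$-purely unrectifiable if its intersection with each Lipschitz curve has zero length.

For $X=\R^d$ or $\Z^d$, let $\A(X)$ consist of those $\varphi\in L^2(X)$ of the form $\hat f$, where $f$ is a function on the dual group with $\|f\|_1\le1$. This class is preserved by composition with injective affine maps of $X$. If $\varphi\in\A(\R^d)$, then $\varphi(x+\cdot)|_{\Z^d}\in\A(\Z^d)$ for a.e.\ $x$, by periodization.

\subsection{Preliminary facts}
The next two lemmas are known; see \cite{Ob} and \cite{Ch} respectively.

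\begin{lemma}[Oberlin's condition]\label{lem:oberlin}
If $R_\mu(p\to q)$ holds with $q=\alpha p'$, then $\mu(K)/|K|^\alpha$ is bounded over all ellipsoids $K$.
\end{lemma}
\begin{proof}
For $K=x+L(B(0,1))$ define $f_K$ by $\hat f_K(\xi)=\psi(|L^{-1}(\xi-x)|)$. Then $\hat f_K=1$ on $K$, and $\|f_K\|_p$ is a constant multiple of $|K|^{1/p'}$.
\end{proof}

\begin{lemma}[Chang's lemma]\label{lem:chang}
Let $\varphi\in\A(\Z^d)$, $\|\varphi\|_2^2\le K$, $K\ge1$, and $S\subset\{|\varphi|>\delta\}$. Then $S$ is contained in the set of $\{0,\pm1\}$-combinations of at most $C\delta^{-2}\log(2K)$ of its points.
\end{lemma}
\begin{proof}
Let $S_0\subset S$ be maximal among the subsets with no nontrivial vanishing $\{0,\pm1\}$-combination. Its combinations cover $S$. Write $\varphi=\hat f$ and $b=2+\log K$. The dual form of Rudin's inequality \cite[Section 4.5]{TV} gives
$\delta(\#S_0)^{1/2}\le\|\varphi\|_{\ell^2(S_0)}\lesssim\sqrt b\,\|f\|_{b'}\le\sqrt b\,K^{1/b}\lesssim\sqrt b$.
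\end{proof}

We also use Hoeffding's inequality and the Chernoff bound
\begin{equation}\label{eq:chernoff}
\mathbb P(X\ge x)\le(e\,\EE X/x)^x,\qquad x>0,
\end{equation}
for a sum $X$ of independent random variables with values in $[0,1]$.

\subsection{Decomposability bundle and thin plates}
We need four properties of the bundle, from \cite[Proposition 2.9, Theorems 6.3 and 6.4]{AM}.
\begin{itemize}
\item[(V1)] If $\mu'\ll\mu$, then $V(\mu',x)=V(\mu,x)$ for $\mu'$-a.e.\ $x$.
\item[(V2)] $V(\mu,x)=\{0\}$ $\mu$-a.e.\ exactly when $\mu$ is carried by a $1$-purely unrectifiable set.
\item[(V3)] If $\mu=\int\mu_z\,dz$, and a.e.\ $\mu_z$ is absolutely continuous with respect to $\mathcal H^k$ on a $k$-rectifiable set, then $\dim V(\mu,x)\ge k$ $\mu$-a.e.
\item[(V4)] If $\mu$ is finite and $\tau$ is a bounded Borel field with $\tau(x)\in V(\mu,x)$ $\mu$-a.e., there is a finite vector measure $\sigma\perp\mu$ with $\operatorname{div}(\tau\mu+\sigma)=0$.
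\end{itemize}

Let $\HH:=\R^{d\times k}\times\R$, with the Euclidean scalar product. An element $v\in\HH$ acts on $h\in\R^k$ through its matrix part, and the result is written $vh$. Given a map $v:\R^d\to\HH$, we define the \emph{plates}
\[
P=P(x,u,\rho):=\{x+v(x)h+z:\ h\in\R^k,\ z\in\R^d,\ |h|\le u,\ |z|\le\rho\},
\]
and set $tP:=P(x,tu,t\rho)$. For $g\in C^1(\R^d;\HH)$ supported in $P$ we put
\[
\|g\|_P:=\max\big\{\|g\|_\infty,\ \rho\|Dg\|_\infty,\ u\|Dg(\cdot)\,v(x)\|_\infty\big\},
\]
where derivatives are measured in the operator norm.

\begin{proposition}[Differentiation along plates]\label{prop:plates}
Let $\lambda$ be a finite measure on $\R^d$ and $F:\R^d\to\HH$ a Borel map with $|F|\le M$. There are maps $v_j:\R^d\to\HH$ with $|v_j|\le M$ and Borel functions $\beta_j\ge1/j$, $j\ge1$, such that $\sum_j\int\beta_j^2\,d\lambda<\infty$ and the following holds. Let
\[
\ell=2^{-j},\qquad \ell\beta_j(x)<\rho\le u\le\ell/4,
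\]
and let $P=P(x,u,\rho)$ be the plate defined by $v_j$. Then every $g\in C^1(\R^d;\HH)$ supported in $P$ satisfies
\begin{equation}\label{eq:plates}
\Big|\int g(y)\cdot(F(y)-v_j(x))\,d\lambda(y)\Big|\le\frac{4\rho}{\sqrt{u\ell}}\,\|g\|_P\,\lambda(24P).
\end{equation}
\end{proposition}

\begin{proof}
We choose $v_j$ to almost minimize an energy that is monotone in the scale. Plates on which \eqref{eq:plates} fails will force this energy to drop.

\emph{Step 1: the maps $v_j$.} Define
\begin{gather*}
a_\ell[v](x):=\sup_{0<|h|\le\ell}\frac{\ell}{|h|}\,|v(x+v(x)h)-v(x)|,\\
\E_j:=\inf\Big\{\int\big(|F-v|^2+a_{2^{-j}}[v]^2\big)\,d\lambda:\ \operatorname{Lip}v\le2^j\Big\}\le\int|F|^2d\lambda .
\end{gather*}
Choose $v_j$ within $2^{-j}$ of the infimum, and put $a_j:=a_{2^{-j}}[v_j]$. We may assume $|v_j|\le M$. Indeed, the radial retraction onto the ball of radius $M$ is $1$-Lipschitz and multiplies each vector by a number in $(0,1]$. So composing with it increases none of $|F-v|$, $\operatorname{Lip}v$, $a_\ell[v]$.

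Since $a_{\ell/2}[v]\le\frac12a_\ell[v]$, the sequence $\E_j$ is nonincreasing and $\E_{j+1}\le\E_j+2^{-j}-\frac34\int a_j^2\,d\lambda$. Hence $\sum_j\int a_j^2\,d\lambda<\infty$. Now fix $j$ and write $v=v_j$, $\ell=2^{-j}$. By the definitions,
\begin{equation}\label{eq:osc}
|v(y)-v(x)|\le\frac{\rho+ua_j(x)}{\ell}\qquad\text{if $y\in P(x,u,\rho)$ and $u\le\ell$.}
\end{equation}

\emph{Step 2: covering the bad plates.} Fix an integer $m\ge2$ and $u=2^{-m}\ell$. Write $\eps=\rho/u$. Call $P=P(x,u,\rho)$ \emph{bad} if $ua_j(x)<\rho\le u$ and some $g$ supported in $P$ satisfies
\[
\|g\|_P\le\eps,\qquad\int g\cdot(F-v)\,d\lambda>2^{-m/2}\eps^2\lambda(12P).
\]
Selecting greedily by the dyadic size of $\rho$, as in Vitali's lemma, we find countably many bad plates $P_i=P(x_i,u,\rho_i)$, with corresponding $g_i$ and $\eps_i$, with two properties. The plates $2P_i$ are disjoint, and for each bad $P$ there is $i$ with $2P\cap2P_i\ne\emptyset$ and $\rho\le2\rho_i$.

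For such $P$ and $i$, applying \eqref{eq:osc} at a common point gives $|v(x)-v(x_i)|\le(\rho+\rho_i)/u\le3\eps_i$. Equating the two representations of that point, we obtain
\[
x=x_i+v(x_i)(h_i-h)+(v(x_i)-v(x))h+z_i-z\in P(x_i,4u,12\rho_i)\subset12P_i .
\]
Therefore $b_{j,m}:=\sup_i2\eps_i\1_{12P_i}$ satisfies $\eps\le b_{j,m}(x)$ for each bad plate centred at $x$.

\emph{Step 3: the energy drop.} Restrict $i$ to a finite set and put
\[
\Sigma:=\sum_i\eps_i^2\lambda(12P_i),\qquad\delta:=\frac{2^{-m/2}}{19},\qquad w:=\delta\sum_ig_i,\qquad\tilde v:=v+w.
\]
Then $\operatorname{Lip}\tilde v\le1/\ell+\delta/u\le1/u$, so $\tilde v$ is a competitor for $\E_{j+m}$. For $|h|\le u$,
\[
|\tilde v(y+\tilde v(y)h)-\tilde v(y)|\le\frac{|h|}u|w(y)|+\frac{|h|}\ell a_j(y)+|w(y+v(y)h)-w(y)|.
\]
Suppose that the segment from $y$ to $y+v(y)h$ meets $P_i$, and let $\eta:=|v(y)-v(x_i)|$. Then $y\in P(x_i,2u,\rho_i+u\eta)$, and \eqref{eq:osc} gives $\eta\le(3\rho_i+u\eta)/(4u)$. Thus $\eta\le\eps_i$ and $y\in2P_i$. In particular $i$ is unique, and $\|Dg_i(\cdot)v(y)\|_\infty\le2\eps_i/u$. It follows that
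\[
a_u[\tilde v]\le\tfrac14a_j+3\delta\sum_i\eps_i\1_{2P_i},\qquad\text{so}\qquad\int a_u[\tilde v]^2d\lambda\le\int a_j^2\,d\lambda+18\delta^2\Sigma.
\]
Moreover, $\int|F-\tilde v|^2d\lambda\le\int|F-v|^2d\lambda-2\delta2^{-m/2}\Sigma+\delta^2\Sigma$. Adding, we get $\E_{j+m}\le\E_j+2^{-j}-2^{-m}\Sigma/19$. The finite set was arbitrary, so
\begin{equation}\label{eq:drop}
\sum_j\int b_{j,m}^2\,d\lambda\le76\cdot2^m\sum_j(\E_j-\E_{j+m}+2^{-j})\le76\cdot2^m(m\E_1+1).
\end{equation}

\emph{Step 4: conclusion.} Put $\beta_j:=1/j+a_j+\sup_{m\ge2}2^{-m}b_{j,m}$. By Step 1 and \eqref{eq:drop}, $\sum_j\int\beta_j^2\,d\lambda<\infty$. If $\ell\beta_j(x)<\rho\le u=2^{-m}\ell$, then $ua_j(x)<\rho$ and $\eps>b_{j,m}(x)$, so $P$ is not bad. Also $|v-v(x)|\le2\rho/\ell\le2^{-m/2}\eps$ on $P$, by \eqref{eq:osc}. Hence the left side of \eqref{eq:plates} is at most $2\rho(u\ell)^{-1/2}\|g\|_P\lambda(12P)$. For general $u$, apply this with the dyadic number in $[u,2u)$.
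\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The last assertion follows from \eqref{eq:dini} and (V2). By (V1) and the Besicovitch differentiation theorem, it suffices to prove \eqref{eq:dini} when $\mu$ is finite and $\dim V(\mu,x)\ge k$ almost everywhere.

Choose orthonormal Borel fields $\tau_1,\dots,\tau_k$ in $V(\mu,\cdot)$, and let $\sigma_i$ be given by (V4). Put $\lambda:=\mu+\sum_i|\sigma_i|$. Let $\tau$ be the $d\times k$ matrix whose columns are the densities of $\tau_i\mu+\sigma_i$ with respect to $\lambda$. We apply Proposition \ref{prop:plates} to $F:=(\tau,d\mu/d\lambda)$, with $M=\sqrt{k+1}$.

For $\mu$-a.e.\ $x$, the matrix $\tau(x)$ is an isometry, $F(x)=(\tau(x),1)$, $x$ is a $\lambda$-Lebesgue point of $F$, and $\sum_j\beta_j(x)^2<\infty$. Fix such a point and write $B_t=B(x,t)$. With $\ell=2^{-j}$, define
\begin{equation}\label{eq:O}
O_j(x):=\sup\Big\{\frac{\mu(K)}{|K|^\alpha}:\ K\text{ an ellipsoid centred at }x,\ B_{\ell/j}\subset K\subset B_{j\ell}\Big\}.
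\end{equation}
These numbers are bounded by Lemma \ref{lem:oberlin}. We claim that for all large $j$ and all dyadic $r$ with $\ell\beta_j(x)<r\le\ell$,
\begin{equation}\label{eq:claim}
\mu(B_{r/2})\lesssim O_j\,r^s\,(r/\ell)^{k(1-\alpha)}.
\end{equation}
For large $j$ we have $\lambda(B_t)\le2\mu(B_t)\lesssim O_jt^s$ whenever $r\le t\le j\ell$. So we may assume that $r/\ell$ is small. Fix a dyadic $\Lambda\ge288M$.

\emph{Case 1: $|F(x)-v_j(x)|>\frac12$.} Let $e$ be the unit vector in the direction of $F(x)-v_j(x)$. For $r\le\rho\le\ell/8$, apply \eqref{eq:plates} on $P(x,2\rho,2\rho)$ to $g(y)=\psi(|y-x|/\rho)e$. This gives
\[
\tfrac12\lambda(B_\rho)\le\int_{B_{2\rho}}|F-F(x)|\,d\lambda+C\sqrt{\rho/\ell}\;\lambda(B_{\Lambda\rho}).
\]
For large $j$ it follows that $\lambda(B_\rho)\le\Lambda^{-d}\lambda(B_{\Lambda\rho})$ whenever $r\le\rho\le c\ell$. Iterating, $\lambda(B_r)\lesssim O_j(r/\ell)^d\ell^s$. This implies \eqref{eq:claim}, because $d-s\ge k(1-\alpha)$.

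\emph{Case 2: $|F(x)-v_j(x)|\le\frac12$.} Then $v_j(x)=(A,a)$, where $a\ge\frac12$ and $A$ has singular values in $[\frac12,\frac32]$. Use the coordinates $y=x+Ah+z$, with $h\in\R^k$ and $z\perp A\R^k$, and set
\[
\phi_{u,\rho}(y):=\psi(|h|/u)\,\psi(|z|/\rho),\qquad m(u,\rho):=\int\phi_{u,\rho}\,d\lambda .
\]
For $r\le\rho\le u\le\ell/16$ we use \eqref{eq:plates} twice on $P=P(x,4u,4\rho)$. Note that $\lambda(24P)\le m(\Lambda u,\Lambda\rho)$.

The first use transfers Oberlin's condition from $\mu$ to $\lambda$. Taking $g=(0,\phi_{u,\rho})$, we get
\[
m(u,\rho)\lesssim\int\phi_{u,\rho}\,d\mu+\frac\rho u\,m(\Lambda u,\Lambda\rho)\lesssim O_j(u^k\rho^{d-k})^\alpha+\frac\rho u\,m(\Lambda u,\Lambda\rho).
\]
Iterate this $d$ times. The remainder is $(\rho/u)^dm(\Lambda^du,\Lambda^d\rho)\lesssim O_j(\rho/u)^du^s\le O_j(u^k\rho^{d-k})^\alpha$. Hence
\begin{equation}\label{eq:top}
m(u,\rho)\lesssim O_j(u^k\rho^{d-k})^\alpha\qquad\text{for }r\le\rho\le u\le u_0:=\Lambda^{-d}\ell .
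\end{equation}

The second use spreads the mass along the plate. The field $X(h):=\int_1^2t^{-k-1}\psi(|h|/t)\,h\,dt$ on $\R^k$ is supported in $\{|h|\le4\}$, and $\operatorname{div}X=\psi(|h|)-2^{-k}\psi(|h|/2)$. Put
\[
\Phi(y):=u^{1-k}X(h/u)\,\psi(|z|/\rho),\qquad g:=(D\Phi^{T},0).
\]
Then $\|g\|_P\lesssim u^{1-k}/\rho$ and $g\cdot v_j(x)=u^{-k}\phi_{u,\rho}-(2u)^{-k}\phi_{2u,\rho}$. Also $\int g\cdot F\,d\lambda=0$, since the columns of $\tau\lambda$ are divergence free. Therefore
\begin{equation}\label{eq:spread}
\frac{m(u,\rho)}{u^k}\le\frac{m(2u,\rho)}{(2u)^k}+C\sqrt{\frac u\ell}\;\frac{m(\Lambda u,\Lambda\rho)}{u^k}.
\end{equation}
For dyadic $u\in[r,u_0]$, let $N(u)$ be the maximum of $t^{-k}\rho^{-d}m(t,\rho)$ over dyadic $t,\rho$ with $u\le t\le u_0$ and $r\le\rho\le t$. By \eqref{eq:spread}, $N(u)\le(1+C\sqrt{u/\ell})N(2u)$ for $u\le u_0/\Lambda$. The product of these factors is bounded, so \eqref{eq:top} yields
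\[
r^{-k-d}\mu(B_{r/2})\le r^{-k-d}m(r,r)\le N(r)\lesssim N(u_0/\Lambda)\lesssim O_j\,\ell^{-k(1-\alpha)}r^{(d-k)\alpha-d}.
\]
This is \eqref{eq:claim}.

It remains to sum over the scales. Choose $j_0$ so that \eqref{eq:claim} holds and $\beta_j(x)\le\frac12$ for $j\ge j_0$. For a dyadic $r$, let $j(r)$ be the least $j\ge j_0$ with $2^{-j}\beta_j(x)<r$. If $r$ is small, then $j=j(r)>j_0$, and so $2^{-j}/j<r\le2^{1-j}\beta_{j-1}(x)\le2^{-j}$. By \eqref{eq:claim}, for $j>j_0$,
\begin{equation}\label{eq:sum}
\sum_{r:\,j(r)=j}\theta_\mu(x,r/2)^{\kappa_k}\lesssim O_j^{\kappa_k}\sum_{r\le2^{1-j}\beta_{j-1}(x)}(2^jr)^2\lesssim O_j^{\kappa_k}\beta_{j-1}(x)^2 .
\end{equation}
The right side is summable in $j$, and \eqref{eq:dini} follows.\qed

\subsection{Rough graphs and their random translates}
We now prepare the proof of Theorem \ref{thm:sharp}. Put $n:=d-k$, write points of $\R^d$ as $(t,y)\in\R^k\times\R^n$, and fix $k/d<\alpha_0<\alpha_1<\alpha$.

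The first ingredient is a discrete graph which is flat at large scales but satisfies a restriction estimate. We obtain it from an inequality with constant one and the tensorization argument of Beckner \cite{Be}. Related inequalities on binary cubes appear in \cite{CKS}.

\begin{lemma}[A self-affine graph]\label{lem:digits}
There are primes $M<N$, an exponent $q_1\ge2$, and a map $\{0,\dots,N-1\}^k\to\{0,\dots,M-1\}^n$ with graph $D$, such that the following holds. If $A(t,y):=(Nt,My)$, $\Gamma_0:=\{0\}$ and $\Gamma_{m+1}:=D+A\Gamma_m$, then
\[
\sum_{x\in\Gamma_m}|\varphi(x)|^{q_1}\le\|\varphi\|_2^{2\alpha_0}\qquad\text{for all $m\ge0$ and $\varphi\in\A(\Z^d)$.}
\]
Moreover $\gamma:=(N^kM^n)^{1-\alpha_0}M^{-n}<1$.
\end{lemma}

\begin{proof}
Take primes $M<N<2M$. Since $d(1-\alpha_0)<n$, we have $\gamma\le1/(2e)$ for large $M$. Choose the values of the map independently and uniformly, and view $D$ inside $\GG:=\Z_N^k\times\Z_M^n$. Each subgroup of $\GG$ is a product of two vector subspaces, so there are at most $M^C$ cosets of subgroups. For a coset of $H\ne\{0\}$, the number of its points in $D$ is a sum of independent indicators with mean $M^{-n}\#H\le\gamma(\#H)^{\alpha_0}$. Since $\#H\ge M$, \eqref{eq:chernoff} shows that for large $M$ we can fix $D$ with
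\begin{equation}\label{eq:cosets}
\#(D\cap(a+H))<(\#H)^{\alpha_0}\qquad\text{for all $a\in\GG$ and all subgroups $H\ne\{0\}$.}
\end{equation}

We claim that for all large $q$, with $b:=q/\alpha_0$, every $f:D\to\mathbb C$ satisfies
\begin{equation}\label{eq:one}
\EE_\chi\Big|\sum_{a\in D}f(a)\chi(a)\Big|^b\le\|f\|_{q'}^b,
\end{equation}
the average being over the characters of $\GG$. Otherwise there are counterexamples along a sequence $q\to\infty$, with $\|f\|_1=1$ and $f\to f_*$. By Jensen's inequality $\|f\|_{q'}^q\ge\prod_a|f(a)|^{|f(a)|}$. So the lower limit of the right side of \eqref{eq:one} is at least $(\#\operatorname{supp}f_*)^{-1/\alpha_0}$. Let $H$ be generated by the differences of points of $\operatorname{supp}f_*$. All characters with $|\sum_af_*(a)\chi(a)|=1$ agree on $H$. So the upper limit of the left side is at most $1/\#H$. By \eqref{eq:cosets}, $f_*$ is supported at a single point, and the left side tends to $1$.

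We can then write $|\sum_af(a)\chi(a)|=|1+\eps X(\chi)|/(1+\eps)$, with $0<\eps\to0$, $|X|\le1$ and $\EE X=0$. Some $\chi$ has $\operatorname{Re}X(\chi)\le0$, so the convergence to $1$ forces $b\eps\to0$. Taylor's formula and the failure of \eqref{eq:one} give
\[
1+C(b\eps)^2\ge\EE|1+\eps X|^b>\big(1+(\eps/\#D)^{q'}\big)^{b/q'}\ge1+c\,b\eps^{q'}.
\]
This is impossible, because $b\eps^{2-q'}=(b\eps)^{2-q'}b^{1/(q-1)}\to0$. The claim follows, and we fix such a $q=q_1$.

A trigonometric polynomial with spectrum in $\Gamma_{m+1}$ has the form $g(\xi)=\sum_{a\in D}e^{2\pi ia\cdot\xi}g_a(A\xi)$, where each $g_a$ has spectrum in $\Gamma_m$. Average $|g|^b$ over translations by $A^{-1}\Z^d/\Z^d$, and use \eqref{eq:one} and Minkowski's inequality. This gives $\|g\|_b^{q'}\le\sum_a\|g_a\|_b^{q'}$, so $\|g\|_b\le\|\hat g\|_{q'}$ by induction. By duality, every $g\in L^2(\mathbb T^d)$ satisfies $\|\hat g\|_{\ell^q(\Gamma_m)}\le\|g\|_{b'}\le\|g\|_1^{1-2/b}\|g\|_2^{2/b}$, which is the assertion.
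\end{proof}

Let $Y(t,z)$ be an $\R^n$-valued map on a box of $\R^k\times\R^n$. We call $Y$ \emph{elementary} if the box splits into finitely many products $I\times I'$ of half-open cubes, on each of which $Y=y_0+Vt+hz$ for a matrix $V$ and a scalar $h>0$. Let $\mu_Y$ be the image of Lebesgue measure under $(t,z)\mapsto(t,Y(t,z))$. The distributional derivative of $Y(\cdot,z)$ consists of the pointwise gradient $\nabla_tY$ and a jump part. We put $\D(Y):=\iint|\nabla_tY|^2$, and we let $\J(Y)$ be the integral in $z$ of the mass of the jump part.

Next we smooth out the jumps of $\Gamma_m$, thickening the graph near them.

\begin{lemma}[A thin sheet]\label{lem:sheet}
Let $T=N^m$ with $m$ large. There is an elementary map $U$ on $[0,T)^k\times[0,1)^n$ with these properties.
\begin{itemize}
\item[(i)] $|U|\lesssim M^m$, $|\nabla_tU|\lesssim1$, $\J(U)\lesssim T^{k-1}$, and $|\hat\mu_U(\xi',\xi'')|\lesssim T^{k+1}/|\xi''|$ for $(\xi',\xi'')\in\R^k\times\R^n$.
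\item[(ii)] There is $Z\subset[0,T)^k$ with $|Z|\ge T^k/2$ such that $|U(t',\zeta')-U(t,\zeta)|\lesssim1$ for all $\zeta,\zeta'$, whenever $t\in Z$ and $|t'-t|\le1$.
\item[(iii)] There is $w:\Z^d\to[0,\infty)$, supported in $B(0,CT)$, with $\sum_yw(t,y)\lesssim1$ for all $t$ and
\[
\sum_xw(x)|\varphi(x)|^{q_1}\lesssim\|\varphi\|_2^{2\alpha_0}\qquad\text{for all }\varphi\in\A(\Z^d).
\]
For $y\in[0,1)^n$ and $x\in\Z^d$, the translate of $\mu_U$ by $(0,y)$ has density at most $w(x)$ on $x+[0,1)^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $G:[0,T)^k\to[0,M^m]^n$ by $(\lfloor t\rfloor,G(t))\in\Gamma_m$. On an $N$-adic cube of side $N^i$, the oscillation of $G$ is at most $\sqrt nM^i$, and it is zero if $i=0$. Let $Z$ consist of the points which, for each $0\le i\le m$, are at distance at least $cM^i$ from the boundary of their $N$-adic cube of side $N^i$. Since $\sum_i(M/N)^i<\infty$, we have $|Z|\ge T^k/2$ for small $c$. Considering the smallest cube containing both points, we see that $|G(t')-G(t)|\lesssim|t'-t|$ for $t\in Z$ and every $t'\in[0,T)^k$.

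Take a $C$-Lipschitz extension of $G|_Z$ to $\R^k$ with values in $[0,M^m]^n$, and the function $1+\min\{\operatorname{dist}(\cdot,Z),M^m\}$. Mollifying them at unit scale gives functions $G_0$ and $W$ whose first and second derivatives are bounded by $C$, and
\[
1\le W\le2M^m,\qquad W\lesssim1\text{ on }Z,\qquad|G_0-G|\lesssim W.
\]
Put $U_0(t,\zeta):=G_0(t)+W(t)\zeta$. Divide the domain into cubes of side $1/T$, and on each of them let $U$ be the first order Taylor polynomial of $U_0$ at a corner. Then $U$ is elementary and $|U-U_0|\lesssim T^{-2}$. This gives (ii) and the first three bounds in (i). The last one holds because each slice of $\mu_U$ at fixed $t$ is an average of uniform measures on cubes of side at least $1/T$.

For fixed $t$, a level set of $U(t,\cdot)$ has diameter $O(T^{-2})$, so it meets at most $2^n$ of the small cubes. The density bound in (iii) therefore holds for
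\[
w(t,y):=CW(t)^{-n}\1_{\{t\in[0,T)^k,\ |y-G(t)|\le CW(t)\}} .
\]
Only the inequality involving $\varphi$ remains. Since $\Gamma_m=\Gamma_i+A^i\Gamma_{m-i}$,
\[
w\lesssim\sum_{i=0}^mM^{-in}\1_{B_i+A^i\Gamma_{m-i}},\qquad B_i:=\Z^d\cap\big([0,N^i)^k\times[-CM^i,CM^i]^n\big).
\]
For $a\in B_i$ let $K_a:=\sum_{x\in\Z^d}|\varphi(a+A^ix)|^2$, so that $\sum_aK_a\lesssim\|\varphi\|_2^2$. By Lemma \ref{lem:digits} and H\"older's inequality, the $i$-th term contributes at most $M^{-in}\sum_aK_a^{\alpha_0}\lesssim\gamma^i\|\varphi\|_2^{2\alpha_0}$. These contributions are summable.
\end{proof}

Fix an even integer $q_0>q_1+8$.

\begin{lemma}[Random translates]\label{lem:random}
For each $T=N^m$ let an integer $J$ and a real number $R$ be given. Suppose that $JT^{-(s-k)/n}$ and $RT^{-(d-s)/n}$ stay in a compact subset of $(0,\infty)$. For large $m$ one can choose points $y_\iota\in R(\iota+[0,1)^n)$, $\iota\in\{0,\dots,J-1\}^n$, so that the sum $\nu$ of the translates of $\mu_U$ by the vectors $(0,y_\iota)$ has these properties.
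\begin{itemize}
\item[(i)] For $\varphi\in\A(\R^d)$ and $K=\|\varphi\|_2^2$,
\[
\int|\varphi|^{q_0}d\nu\lesssim R^{-n}K+\min\{K,K^{\alpha_1}\}=:H(K).
\]
The constant does not depend on the compact set.
\item[(ii)] Let $\tilde\nu$ be the image of $\nu$ under $(t,y)\mapsto(t/T,y/(JR))$, normalized to have mass one. As $m\to\infty$, the Fourier transform of $\tilde\nu$ converges uniformly to that of $\1_{[0,1)^d}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the $y_\iota$ independently and uniformly in their cubes.

(i) Let $w_\iota:=w(\cdot-(0,\lfloor y_\iota\rfloor))$. For large $m$ these weights are supported in $\Omega:=\Z^d\cap B(0,T^2)$, and $\sum_\iota\EE w_\iota(x)\lesssim R^{-n}$ for all $x$. Fix dyadic $\delta\le1\le K$, and consider the sets
\[
S=\Omega\cap\{|\varphi|>\delta\},\qquad\varphi\in\A(\Z^d),\quad\|\varphi\|_2^2\le K .
\]
By Lemma \ref{lem:sheet}, $w_\iota(S)\le L:=C\delta^{-q_1}K^{\alpha_0}$. Let $\Delta:=C\delta^{-2}\log(2K)$ be the bound in Lemma \ref{lem:chang}. We may assume $L,\Delta\ge1$. We will find a small deterministic family of sets $S'$ such that each $S$ lies in one of them. To each $S'$ we attach
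\[
X:=\sum_\iota\min\{w_\iota(S')/L,1\},\qquad\text{so that}\qquad\EE X\lesssim R^{-n}\#S'/L .
\]

Suppose first that $3^\Delta\le R^{1/2}$. Lemma \ref{lem:chang} gives a family of at most $T^{C\Delta}$ sets with $\#S'\le R^{1/2}$. Thus $\EE X\lesssim R^{-1/2}\le T^{-c}$. By \eqref{eq:chernoff}, outside an event of probability $T^{-\Delta}$ all the sets in the family have $X\lesssim\Delta$.

Suppose next that $3^\Delta>R^{1/2}$, so that $\log T\lesssim\Delta$. Here we use Maurey's sampling argument \cite{Pi}. The function $\varphi$ is the expectation of a random function $ae^{2\pi ix\cdot\xi}$, with $|a|\le1$ and $\xi\in[0,1)^d$. By Hoeffding's inequality, some average of $O(\delta^{-2}\log T)$ such functions is within $\delta/6$ of $\varphi$ on $\Omega$. Rounding each $a$ and $\xi$ to a grid of mesh $c\delta T^{-2}$ gives a function $\varphi'$ within $\delta/3$ of $\varphi$ on $\Omega$. Then $S':=\Omega\cap\{|\varphi'|>2\delta/3\}$ contains $S$, and $\#S'\le9K/\delta^2$. The number of sets so obtained is at most $\exp(C\delta^{-2}\log T\log(T/\delta))\le\exp(C\Delta^3)$. By \eqref{eq:chernoff}, outside an event of probability $e^{-\Delta}$ all of them have $X\lesssim\EE X+\Delta^3$.

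In both cases the exceptional probability is at most $T^{-c}e^{-\Delta/2}$. The sum of these bounds over dyadic $\delta$ and $K$ tends to $0$. So, with probability tending to $1$, all $\delta$, $K$ and $S$ as above satisfy
\[
\sum_\iota w_\iota(S)\le LX\lesssim\delta^{-2}R^{-n}K+\Delta^3L\lesssim\delta^{-q_1-6}H(K).
\]
If $\|\varphi\|_2<1$, we use $K=1$ and note that $S$ is empty unless $\delta<\|\varphi\|_2$. Hence $\sum_\iota w_\iota(S)\lesssim\delta^{-q_1-8}H(\|\varphi\|_2^2)$ for every $\varphi\in\A(\Z^d)$. Summing over $\delta$ gives
\[
\sum_\iota\sum_xw_\iota(x)|\varphi(x)|^{q_0}\lesssim H(\|\varphi\|_2^2).
\]
For $\varphi\in\A(\R^d)$, apply this to $\varphi(x+\cdot)|_{\Z^d}$ and integrate over $x\in[0,1)^d$. Since $H$ is concave, (i) follows.

(ii) We have $\tilde\nu=\sigma*\pi$. Here $\sigma$ is the rescaled and normalized $\mu_U$, and $\pi$ is the uniform probability on the points $(0,y_\iota/(JR))$. The measure $\EE\pi$ is uniform on $\{0\}\times[0,1)^n$. Since $M^m/(JR)\to0$, the measure $\sigma*\EE\pi$ tends to $\1_{[0,1)^d}$ in total variation. It remains to bound $\hat\sigma\,(\hat\pi-\EE\hat\pi)$. For $|\xi''|\ge T^3$ the first factor tends to $0$ uniformly, by Lemma \ref{lem:sheet}(i). The second factor is a $C$-Lipschitz function of $\xi''$ alone, and an average of $J^n\ge T^c$ independent, bounded, centred variables. Hoeffding's inequality on a $1/T$-net shows that its supremum over $|\xi''|\le T^3$ tends to $0$ in probability.
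\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $[\mu]$ be the least constant such that $\int|\varphi|^{q_0}d\mu\le[\mu]\,\|\varphi\|_2^{2\alpha}$ for all $\varphi\in\A(\R^d)$. The next lemma creates density $\vartheta^{2/\kappa_k}$ at an energy cost of order $\vartheta^2$, while keeping $[\mu]$ under control.

\begin{lemma}[Inductive step]\label{lem:step}
There is $C_0\ge1$ such that, for each elementary $Y$ on $[0,1)^d$ and all $\vartheta,\eps\in(0,1]$, there is an elementary $Y'$ on $[0,1)^d$ with the following properties.
\begin{itemize}
\item[(a)] $|Y'-Y|\le\eps$, $\J(Y')\le\J(Y)+\eps$ and $\D(Y')\le\D(Y)+C_0\vartheta^2$.
\item[(b)] $[\mu_{Y'}]\le\max\{[\mu_Y],C_0\}+\eps$.
\item[(c)] There are finitely many radii in $(0,\eps)$ such that, for all $(t,z)$ in a set of measure at least $\frac12$, one of these radii $\rho$ satisfies
\[
\theta_{\mu_{Y'}}\big((t,Y'(t,z)),\rho\big)\gtrsim(1+|\nabla_tY(t,z)|)^{-k}\,\vartheta^{2/\kappa_k}.
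\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider a piece $\Pi=(t_0+[0,l_1)^k)\times(z_0+[0,l_2)^n)$ on which $Y=y_0+Vt+hz$. For a large $T=N^m$, put
\[
\ell:=l_1/T,\qquad r:=\vartheta\ell,\qquad\omega:=\ell^kr^n.
\]
Let $J$ be the least positive integer with $\mathfrak m:=\ell^k(l_2/J)^n\le\omega^\alpha$, and let $R:=hl_2/(Jr)$. For large $m$ we have $\mathfrak m\ge\omega^\alpha/2$, and Lemma \ref{lem:random} applies. Write $t=t_0+\ell\bar t$ and $z=z_0+l_2(\iota+\zeta)/J$ with $\zeta\in[0,1)^n$. On $\Pi$ we define
\[
Y'(t,z):=y_0+Vt+hz_0+r\big(y_\iota+U(\bar t,\zeta)\big).
\]
We choose $m$ separately for each piece, so that any two of the numbers $\omega=\omega_\Pi$ differ by a factor of at least $2$. Below, $o(1)$ refers to the limit in which all these $m$ tend to infinity.

(a) On $\Pi$ we have $|Y'-Y|\lesssim hl_2/J+rM^m=o(1)$ and $|\nabla_t(Y'-Y)|\lesssim\vartheta$. The jumps in $t$ of $(Y'-Y)\1_\Pi$, integrated in $z$, have mass $O(|\Pi|/T)$ inside $\Pi$ and $o(1)$ on its boundary. The distributional derivative of a compactly supported function has integral zero, so $\int_\Pi\nabla_t(Y'-Y)=o(1)$. As $\nabla_tY$ is constant on $\Pi$, the cross term in $\D(Y')$ is $o(1)$. This proves (a).

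(b) The part of $\mu_{Y'}$ coming from $\Pi$ is $\mathfrak m$ times the image of $\nu$ under an affine map of determinant $\omega$. Also $\mathfrak mR^{-n}/\omega=h^{-n}$. With $K=\|\varphi\|_2^2$, Lemma \ref{lem:random}(i) gives
\[
\int|\varphi|^{q_0}d\mu_{Y'}\le C\sum_\Pi\Big(h_\Pi^{-n}K+K^\alpha\min\Big\{\Big(\frac K{\omega_\Pi}\Big)^{1-\alpha},\Big(\frac{\omega_\Pi}K\Big)^{\alpha-\alpha_1}\Big\}\Big).
\]
The $\omega_\Pi$ are lacunary, so the right side is at most $C_YK+C_0K^\alpha$, where only $C_Y$ depends on $Y$. This is at most $(C_0+\eps)K^\alpha$ for $K\le K_0=K_0(Y,\eps)$.

Now let $K>K_0$. Since $q_0$ is even, $|\varphi|^{q_0}\in\A(\R^d)$. By Lemma \ref{lem:random}(ii),
\[
\Big|\int|\varphi|^{q_0}d(\mu_{Y'}-\mu_Y)\Big|\le\|\hat\mu_{Y'}-\hat\mu_Y\|_\infty=o(1),
\]
and we can make this smaller than $\eps K_0^\alpha$. This proves (b).

(c) At least half of $\Pi$ has $\bar t\in Z$. Given such a point $(t,z)$, consider the points $(t',z')\in\Pi$ with the same $\iota$ and $|t'-t|\le r/(1+|V|)$. By Lemma \ref{lem:sheet}(ii), their images lie within distance $\rho:=Cr$ of $(t,Y'(t,z))$. Their measure is at least $c(1+|V|)^{-k}\vartheta^k\mathfrak m$, and $\vartheta^k\mathfrak m\ge\frac12\vartheta^{k(1-\alpha)}r^s$.
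\end{proof}

Let $\vartheta_i>0$ satisfy $\sum_i\vartheta_i^2\le1$. Start from $Y_0(t,z)=z$, for which $[\mu_{Y_0}]\le1$. Obtain $Y_i$ from $Y_{i-1}$ by Lemma \ref{lem:step} with parameters $\vartheta_i,\eps_i$. Here $\eps_1=\frac18$, and $\eps_{i+1}$ is one eighth of the smallest radius at step $i$. The maps $Y_i$ converge uniformly to a bounded Borel map $Y$. Let $\mu$ be the image of Lebesgue measure under $(t,z)\mapsto(t,Y(t,z))$.

\emph{Restriction.} By (b) and weak convergence, $[\mu]\le C_0+1$. If $|f|\le\1_E$, then $\hat f/|E|\in\A(\R^d)$, and so $\|\hat f\|_{L^{q_0}(\mu)}\lesssim|E|^{1-\alpha/q_0}$. We interpolate this restricted type estimate with the trivial $L^1\to L^\infty$ bound, using the Marcinkiewicz theorem \cite[Chapter V]{SW}. Since $p<2<q$, we obtain $R_\mu(p\to q)$ for all $q=\alpha p'>q_0$.

\emph{The bundle.} By (a), $\D(Y_i)\le C_0$ and $\J(Y_i)\le1$. By Fatou's lemma and lower semicontinuity, $Y(\cdot,z)$ has bounded variation for a.e.\ $z$. Such a map agrees with Lipschitz maps outside sets of arbitrarily small measure \cite[Section 6.6]{EG}. So the images $\mu_z$ of Lebesgue measure under $t\mapsto(t,Y(t,z))$ satisfy the assumption of (V3), and $\dim V(\mu,x)\ge k$ almost everywhere.

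\emph{Divergence.} By (c) and Chebyshev's inequality, there is a set $E_i$ with $|E_i|\ge\frac14$ on which the density produced at step $i$ is at least $c\vartheta_i^{2/\kappa_k}$. Let $\rho_i$ be the corresponding radius. Since $|Y-Y_i|\le\rho_i/4$, there is $c_1=c_1(d,k,s)>0$ with
\[
\theta_\mu\big((t,Y(t,z)),r\big)\ge2c_1\vartheta_i^{2/\kappa_k}\qquad\text{for }(t,z)\in E_i,\ 2\rho_i\le r\le4\rho_i .
\]
These ranges of $r$ are disjoint for different $i$. By assumption $\Psi(c_1\vartheta^{2/\kappa_k})/\vartheta^2$ is unbounded as $\vartheta\to0$. Repeating suitable values, we can therefore choose the $\vartheta_i$ so that $\sum_i\Psi(c_1\vartheta_i^{2/\kappa_k})=\infty$. Then $\sum_i\Psi(c_1\vartheta_i^{2/\kappa_k})\1_{E_i}$ is infinite on a set of positive measure. Otherwise it would be bounded on a set of measure $\frac78$, and integrating over that set would give a contradiction.

Thus the set $S$ of points with $\int_0^1\Psi(\frac12\theta_\mu(x,r))\frac{dr}r=\infty$ has $\mu(S)>0$. By (V1) and the Besicovitch differentiation theorem, the normalized restriction of $\mu$ to $S$ has all the required properties.\qed

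\subsection{Proof of Theorem \ref{thm:log}}
We show that for some $c>0$ the set of $x$ with $O_j(x)>j^{-c}$ for infinitely many $j$ is $1$-purely unrectifiable. Here $O_j$ is the lower semicontinuous function in \eqref{eq:O}. By (V1) and (V2), the bundle is then trivial $\mu$-a.e.\ on this set. The first assertion follows from \eqref{eq:sum}, where $|\log r|$ is comparable to $j$. The second follows from the first by H\"older's inequality.

The argument adapts the classical fact that $\Lambda(p)$ sets contain no parallelepipeds of large dimension; see \cite{Ha}. By \eqref{eq:twopoint} and duality, there is a trigonometric polynomial $Q$ with $\|Q\|_{L^p(0,1)}<1$ and $|\hat Q(0)+\hat Q(1)|>2^{1-1/q}$. Hence
\[
b:=|\hat Q(0)|^q+|\hat Q(1)|^q>1 .
\]
Fix $0<c<\log b/(2\log(7d))$, and let $\Gamma$ be a bi-Lipschitz image of $[0,1]$. Up to a set of zero length, every Lipschitz curve is covered by countably many such arcs. By the Borel--Cantelli lemma it suffices to prove that $\mathcal H^1(\Gamma\cap\{O_j>j^{-c}\})\le j^{-2}$ for large $j$. Suppose that this fails for some large $j$. From now on, implicit constants may depend on everything except $j$.

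Put $\rho:=2^{-j}/j$. The ellipsoids in \eqref{eq:O} are defined by matrices with singular values in $[\rho,j^2\rho]$. Round the entries to multiples of $\rho/(2d)$, round the centres to $\rho\Z^d$, and dilate by a constant. This leaves $O(j^{2d^2})$ shapes. So there are an ellipsoid $E$ centred at $0$, with $\operatorname{diam}E\lesssim j^2\rho$, and a set $S_0\subset\rho\Z^d$ within distance $\sqrt d\rho$ of $\Gamma$, such that
\[
\#S_0\ge\delta_0/\rho,\quad\delta_0:=j^{-2d^2-3},\qquad\mu(x+E)\gtrsim j^{-c}|E|^\alpha\quad\text{for }x\in S_0.
\]

Put $\delta_i:=\delta_{i-1}^{7d}$ and $m:=\lfloor\log j/(2\log(7d))\rfloor$, so that $\delta_m^{-6}\rho\le1$. For $1\le i\le m$ we construct vectors $u_i$ such that
\[
\delta_{i-1}^{-3}\rho\le|u_i|\le\delta_{i-1}^{-6}\rho,\qquad S_i:=S_{i-1}\cap(S_{i-1}-u_i)\ \text{ has }\ \#S_i\ge\delta_i/\rho .
\]
Write $\delta=\delta_{i-1}$, and split $S_{i-1}$ along $\Gamma$ into $O(\delta^6/\rho)$ parts of diameter at most $\delta^{-6}\rho$. By the Cauchy--Schwarz inequality, $\gtrsim\delta^{-4}/\rho$ ordered pairs lie in a common part. Only $O(\delta^{-3}/\rho)$ pairs are at distance less than $\delta^{-3}\rho$, because $\Gamma$ is bi-Lipschitz. So at least $1/\rho$ pairs remain, and they have $O(\delta^{-6d})$ distinct differences. We take $u_i$ to be the most frequent one.

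Pick $x\in S_m$. All the points $x+\sum_in_iu_i$ with $n_i\in\{0,1\}$ lie in $S_0$. Moreover $|u_1|\ge j\operatorname{diam}E$ and $|u_{i+1}|\ge j|u_i|$. With $f_E$ as in Lemma \ref{lem:oberlin}, set
\[
f(y):=e^{2\pi ix\cdot y}f_E(y)\prod_{i=1}^mQ(u_i\cdot y).
\]
For large $j$, the translates of $\hat f_E$ which make up $\hat f$ have disjoint supports. Hence $\int|\hat f|^qd\mu\gtrsim b^mj^{-c}|E|^\alpha$.

To bound $\|f\|_p$, take dyadic numbers $l_0$ comparable to $1/\operatorname{diam}E$ and $l_i$ comparable to $j^{-1/2}/|u_i|$. On each dyadic cube of side $l_i$, let $g_i$ be the supremum of $|Q(u_i\cdot y)|^p$ over that cube. We have $l_i|u_i|\lesssim j^{-1/2}$ and $l_{i-1}|u_i|\gtrsim j^{1/2}$. So the mean of $g_i$ over a dyadic cube of side $l_{i-1}$ is $\|Q\|_p^p+o(1)\le1$. Averaging successively from the smallest scale, we find that $\prod_ig_i$ has mean at most $1$ on each dyadic cube of side $l_0$.

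If $E=L(B(0,1))$, then $|f_E(y)|\lesssim|E|(1+|L^Ty|)^{-d-1}$, and this majorant varies by a bounded factor on each such cube. Therefore $\|f\|_p^q\lesssim|E|^{q/p'}=|E|^\alpha$. The restriction estimate now gives $b^m\lesssim j^c$, which is false for large $j$ by the choice of $c$.\qed

\end{document}
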